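\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem*{theoremWITHOUT}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{exmp}{Examples}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ddp}{\,d\mathsf{p}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erase}{\mathtt{erase}}

\begin{document}

\title[Erased-Ideal Processes]{Erased-Ideal Processes:\\ Standardness, Ergodic Laws and Martin Boundaries\\ for Distributive Lattices}
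\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study processes that shrink an order ideal of a poset by repeatedly erasing the last element of a uniform linear extension. Their laws are the central measures on the Hasse diagram of a distributive lattice. Suppose that an ideal with $n$ elements can be enlarged in $O(n)$ ways. We prove that every ergodic process then generates a backward filtration of product-type, and that the diagram is a standard graph in the sense of Vershik. This covers the Young graphs of all dimensions. Without the growth condition, we characterize the ergodic laws by log-supermodularity and show that they make up the whole Martin boundary. The proofs use no classification of the ergodic laws and no limit shape.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a countably infinite poset in which every element has finitely many predecessors. An \emph{ideal} is a finite down-closed subset of $P$, and $\bI_n$ is the set of ideals with $n$ elements. For an ideal $\lambda$, let $\partial\lambda$ be the set of minimal elements of $P\setminus\lambda$. These are the elements that can be added to $\lambda$. We assume throughout that every $\partial\lambda$ is finite, so that every $\bI_n$ is finite.

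Write $\dim S$ for the number of linear extensions of a finite set $S\subset P$. The last element of a uniform linear extension of $\lambda\neq\emptyset$ has the law
\[
q(\lambda,c):=\frac{\dim(\lambda-c)}{\dim\lambda}\quad\text{if $c$ is maximal in $\lambda$},\qquad q(\lambda,c):=0\quad\text{otherwise}.
\]
Fix a map $\erase(\lambda,\cdot)$ on $[0,1]$ that takes the value $\lambda-c$ on an interval of length $q(\lambda,c)$.

\begin{definition}
An \emph{erased-ideal process} (EIP) over $P$ is a process $(X_n,\eta_n)_{n\geq1}$ such that, for all $n$,
\begin{enumerate}[(i)]
\item $X_n$ takes values in $\bI_n$,
\item $\eta_n$ is uniform on $[0,1]$ and independent of $\cF_n:=\sigma(X_k,\eta_{k+1}:k\geq n)$,
\item $X_n=\erase(X_{n+1},\eta_{n+1})$ almost surely.
\end{enumerate}
\end{definition}

The possible laws of $(X_n)$ are the \emph{central measures} on the graded graph $\bigcup_n\bI_n$, also known as order-invariant measures \cite{BL}.

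\begin{exmp}
A disjoint union of $d$ chains gives the $d$-dimensional Pascal graph, which records the letter counts of an erased-word process over $d$ letters. The poset $\bN^2$ gives the Young graph, whose ergodic central measures correspond to the extreme characters of the infinite symmetric group \cite{VK}. The poset $\bN^d$ gives the $d$-dimensional Young graph. The infinite binary tree gives the binary and digital search tree chains of \cite{EGW}.
\end{exmp}

Gerstenberg \cite{G}, extending work of Laurent \cite{L}, determined the ergodic laws, the Martin boundary and the type of the filtration for erased-word processes. He proposed to ask the same questions for other erasing dynamics. We answer them for ideals.

\smallskip
\noindent\textbf{1. Ergodic laws.} Which EIPs are not mixtures of others? Theorem~\ref{thm:1} answers this with one inequality.

\noindent\textbf{2. Martin boundary theory.} Which laws arise by erasing from large deterministic ideals? By Theorem~\ref{thm:2}, exactly the ergodic ones.

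\noindent\textbf{3. Filtration theory.} Can an ergodic EIP be rebuilt from independent innovations, with no further information from time $n=\infty$? Theorem~\ref{thm:3}, our main result, says that it can.
\smallskip

For the third answer we need a growth condition: there is a constant $\Delta\geq1$ with
\begin{equation}\tag{D}\label{D}
|\partial\lambda|\leq\Delta\,(|\lambda|+1)\qquad\text{for all ideals }\lambda .
\end{equation}
It holds whenever the number of upper covers of an element is bounded, and hence in all the examples above.

Section~2 states the results. Section~3 builds two monotone couplings and settles the first two questions. Section~4 contains the main estimate, and Section~5 applies it to filtrations.

\subsection{Notations}
We write $\lambda\pm c$ for adding or removing one element, $\sd$ for the symmetric difference, and $x_+=\max(x,0)$. We put $X_0=\emptyset$. A backward filtration $\cF_1\supseteq\cF_2\supseteq\cdots$ is of \emph{product-type} if there are independent random variables $\eta_k^*$ with $\cF_n=\sigma(\eta_k^*:k>n)$ up to null sets for all $n$. It is \emph{standard} if a copy of it is immersed in a filtration of product-type, that is, if every martingale of the copy remains a martingale in the larger filtration.

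\section{Main Results}

\subsection{Ergodic Laws (Theorem 1)}
The law of an EIP is encoded by the function $\varphi(\lambda):=\bP(X_{|\lambda|}=\lambda)/\dim\lambda$. This is an affine bijection onto the set of \emph{harmonic functions}, meaning the nonnegative solutions of
\[
\varphi(\emptyset)=1,\qquad \varphi(\lambda)=\sum_{c\in\partial\lambda}\varphi(\lambda+c).
\]
The extreme points of this convex set, and the corresponding EIPs, are called \emph{ergodic}.

\begin{theorem}\label{thm:1}
A harmonic function $\varphi$ is ergodic if and only if it is log-supermodular:
\begin{equation}\label{eq:lsm}
\varphi(\lambda\cup\mu)\,\varphi(\lambda\cap\mu)\geq\varphi(\lambda)\,\varphi(\mu)\qquad\text{for all ideals }\lambda,\mu .
\end{equation}
\end{theorem}

For the Young graph, the necessity of \eqref{eq:lsm} also follows from a Schur positivity theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}.

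\subsection{Martin Boundary Theory (Theorem 2)}
Let $K(\lambda,\Lambda):=\dim(\Lambda\setminus\lambda)/\dim\Lambda$ if $\lambda\subseteq\Lambda$, and $K(\lambda,\Lambda):=0$ otherwise. Erasing from $\Lambda$ passes through $\lambda$ with probability $K(\lambda,\Lambda)\dim\lambda$. A sequence of ideals $\Lambda_k$ with $|\Lambda_k|\to\infty$ is \emph{convergent} if $K(\cdot,\Lambda_k)$ converges pointwise. The limit is harmonic, and the set of all limits is the \emph{Martin boundary}.

Vershik \cite{V14} introduced a finer way to compare large vertices of a graded graph. Fix $m\geq1$. On $\bI_m$ put $d_m(\lambda,\mu):=1(\lambda\neq\mu)$. On $\bI_n$ with $n>m$ define recursively
\[
d_m(\lambda,\mu):=\min_\chi\sum_{c,c'}\chi(c,c')\,d_m(\lambda-c,\mu-c'),
\]
where $\chi$ runs over the couplings of $q(\lambda,\cdot)$ and $q(\mu,\cdot)$. This \emph{intrinsic distance} is the least probability of disagreement at level $m$ when the two erasing chains must be coupled one step at a time. The graph is called \emph{standard} if, for all $m$ and $\varepsilon>0$, the number of $d_m$-balls of radius $\varepsilon$ needed to cover $\bI_n$ is bounded in $n$.

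\begin{theorem}\label{thm:2}
\begin{enumerate}[(i)]
\item The Martin boundary is the set of ergodic harmonic functions. In particular, this set is compact.
\item Assume \eqref{D}. Two convergent sequences with $|\Lambda_k|=|\Lambda_k'|$ have the same limit if and only if $d_m(\Lambda_k,\Lambda_k')\to0$ for every $m$.
\item Assume \eqref{D}. Then the graph $\bigcup_n\bI_n$ is standard.
\end{enumerate}
\end{theorem}

\subsection{Filtration Theory (Theorem 3)}
An ergodic EIP has a trivial terminal $\sigma$-field $\bigcap_n\cF_n$. As Vershik discovered, this property alone does not make a filtration standard; see \cite{V17,ES}.

\begin{theorem}\label{thm:3}
Under \eqref{D}, the backward filtration of every ergodic EIP is of product-type. In particular, the tail filtration of every ergodic central measure is standard.
\end{theorem}

Deciding which graded graphs and central measures are standard is a basic problem in Vershik's program \cite{V14,V17}. His survey \cite{V17} describes the known results as fragmentary and lists the Pascal graphs and the Young graph. The closest general theorem we know is due to Janvresse, Laurent and de la Rue \cite{JLR}. It treats monotone chains on totally ordered state spaces and a class of multidimensional chains that includes the Pascal graphs. For the Young graph, Bufetov and Gorin \cite{BG} proved a related monotonicity in the dominance order. We know of no earlier standardness result for $\bN^d$ with $d\geq3$, or for general posets.

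Two independent ideals with $n$ elements can differ in order $n$ places, as they do for digital search trees. Under our coupling, the expected proportion of discrepancies cannot increase. The work lies in showing that it tends to zero, and this takes two estimates. The first shows that many small perturbations of an ideal must run into each other. The second shows that a site affected by many perturbations is almost determined by the erasing noise.

Several tools are classical: Fishburn's inequality \cite{F}, the basic coupling of attractive particle systems \cite{Lig}, Harris' inequality \cite{Har}, and Hunter's bound for a union along a forest \cite{Hun}. The principle that large pivotal sets improve the Poincar\'e inequality goes back to Margulis and Talagrand \cite{T}. We prove the version we need directly.

\subsection{Outlook}
Condition \eqref{D} is used once, in Step~4 of Lemma~\ref{lem:overlap}, to bound the number of places where perturbations can be found. We have not been able to remove it.

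\begin{question}
Does Theorem~\ref{thm:3} hold whenever all the sets $\partial\lambda$ are finite?
\end{question}

\section{Connection to Attractive Particle Systems}

Put $Z(S):=\dim S/|S|!$. We use the following inequality of Fishburn \cite{F}: if $A$ and $B$ are both down-closed, or both up-closed, in a finite poset, then
\begin{equation}\label{eq:fish}
Z(A\cup B)\,Z(A\cap B)\geq Z(A)\,Z(B).
\end{equation}

\subsection{The Erasing Flow}
Let $r(\lambda,c):=|\lambda|\,q(\lambda,c)$. For $c$ maximal in $\lambda$ this equals $Z(\lambda-c)/Z(\lambda)$. We have
\begin{equation}\label{eq:rates}
\sum_c r(\lambda,c)=|\lambda|,\qquad\qquad r(\lambda,c)\geq r(\mu,c)\quad\text{if }c\in\lambda\subseteq\mu .
\end{equation}
The inequality is trivial unless $c$ is maximal in $\mu$. In that case it is \eqref{eq:fish} with $A=\lambda$ and $B=\mu-c$.

Let $\omega$ be a unit-intensity Poisson process on $P\times[0,\infty)^2$. A point $(c,t,y)$ of $\omega$ erases $c$ at time $t$ from every ideal $\lambda$ with $y<r(\lambda,c)$. Let $f_t(\lambda)$ be the ideal obtained from $\lambda$ by time $t$. By \eqref{eq:rates}, the flow has two properties.
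\begin{enumerate}[(F1)]
\item If $\lambda\subseteq\mu$, then $f_t(\lambda)\subseteq f_t(\mu)$.
\item The ideals visited by $f_t(\lambda)$ form the erasing chain with transition law $q$. Independently of this chain, the size $|f_t(\lambda)|$ is a death process whose rate equals its value. So $|f_t(\lambda)|$ is binomial with parameters $|\lambda|$ and $e^{-t}$.
\end{enumerate}
In particular, for $\lambda\subseteq\mu$ the process $e^t|f_t(\mu)\setminus f_t(\lambda)|$ is a martingale. Comparing arbitrary $\lambda,\mu$ with $\lambda\cap\mu$ and $\lambda\cup\mu$ gives
\begin{equation}\label{eq:contract}
h_t(\lambda,\mu):=\bE\,|f_t(\lambda)\sd f_t(\mu)|\leq e^{-t}\,|\lambda\sd\mu| .
\end{equation}

\subsection{Growing an Ideal}
Given a harmonic $\varphi$, let $\xi_u$ be the chain $(X_n)$ evaluated at an independent Poisson process of rate one. We take $\xi$ independent of $\omega$, and write $(\cG_u)$ for its natural filtration. The process $\xi$ jumps from $\lambda$ to $\lambda+i$ at rate $p(\lambda,i):=\varphi(\lambda+i)/\varphi(\lambda)$, and its total jump rate is $1$. By (F2), $f_t(\xi_T)$ has the law of $\xi_{Te^{-t}}$.

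Fix $T>0$. We abbreviate $\int_0^T\sum_{i\in\partial\xi_u}(\cdots)\,p(\xi_u,i)\,du$ to $\int(\cdots)\ddp$. The random measure $\mathsf p$ has total mass exactly $T$.

\begin{lemma}\label{lem:grow}
Let $\varphi$ be log-supermodular. There are probability vectors $\pi_{u,i}$ on $\partial\xi_T$, depending measurably on $(u,i,\xi_u,\xi_T)$, with the following property. For a function $F$ on ideals of at most linear growth, put
\[
\nabla_{u,i}F:=\bE\Big[\sum_j\pi_{u,i}(j)\big(F(\xi_T+j)-F(\xi_T)\big)\,\Big|\,\cG_u\Big].
\]
Then the predictable quadratic variation of the martingale $\bE[F(\xi_T)\,|\,\cG_u]$ is obtained by integrating $(\nabla_{u,i}F)^2$ against $\mathsf p$. In particular,
\begin{equation}\label{eq:var}
\Var F(\xi_T)=\bE\int(\nabla_{u,i}F)^2\ddp .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\lambda+i$ with $\varphi(\mu)>0$. By \eqref{eq:lsm}, $p(\mu,c)\geq p(\lambda,c)$ for every $c\in\partial\lambda\setminus\{i\}$. Let both ideals add such a $c$ at rate $p(\lambda,c)$. The unused rates of $\mu$ sum to $p(\lambda,i)$, so we can pair them with the jump in which $\lambda$ adds $i$. In this coupling, the larger process always has exactly one extra element.

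Start the pair from $(\xi_u,\xi_u+i)$ at time $u$. Let $\pi_{u,i}$ be the conditional law of the extra element at time $T$, given the value of the smaller process at time $T$. Then $\nabla_{u,i}F$ is the change in $\bE[F(\xi_T)\,|\,\xi_u]$ caused by adding $i$ at time $u$. This jump occurs at rate $p(\xi_u,i)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorems 1 and 2(i)}
We prove three implications.

\emph{Ergodic functions lie in the Martin boundary.} An ergodic chain has a trivial tail, since conditioning on a nontrivial tail event would decompose its law. By reverse martingale convergence, $K(\lambda,X_n)\to\varphi(\lambda)$ almost surely for every $\lambda$.

\emph{Functions in the Martin boundary are log-supermodular.} Let $K(\cdot,\Lambda_k)\to\varphi$ and $\varphi(\lambda)\varphi(\mu)>0$. Then $\lambda,\mu\subseteq\Lambda_k$ for large $k$. For every fixed ideal $\nu\subseteq\lambda\cup\mu$,
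\[
Z(\Lambda_k\setminus\nu)/Z(\Lambda_k)=(\varphi(\nu)+o(1))\,|\Lambda_k|^{|\nu|}.
\]
Apply \eqref{eq:fish} to the up-closed sets $\Lambda_k\setminus\lambda$ and $\Lambda_k\setminus\mu$. The powers of $|\Lambda_k|$ cancel, and \eqref{eq:lsm} follows.

\emph{Log-supermodular harmonic functions are ergodic.} Fix $\lambda$ and $T>1$, and put $F(\mu):=\bP(f_{\log T}(\mu)=\lambda)$. By \eqref{eq:contract}, adding one element changes $F$ by at most $1/T$. So \eqref{eq:var} gives $\Var F(\xi_T)\leq1/T$. Under any harmonic function $\psi$, the mean of $F(\xi_T)$ is $e^{-1}Z(\lambda)\psi(\lambda)$. If $\varphi=(\psi_1+\psi_2)/2$, it follows that
\[
\tfrac14\,e^{-2}Z(\lambda)^2\big(\psi_1(\lambda)-\psi_2(\lambda)\big)^2\leq 1/T .
\]
Letting $T\to\infty$ gives $\psi_1=\psi_2$.

Finally, \eqref{eq:lsm} is a closed condition, so the set of ergodic functions is compact.\qed

\section{The Erasing Flow Forgets Its Starting Point}

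\begin{proposition}\label{prop:main}
Assume \eqref{D}. For every $\varepsilon>0$ there are $t_0$ and $T_0$, depending only on $\varepsilon$ and $\Delta$, with the following property. If $\xi,\xi'$ are independent growth processes with the same ergodic harmonic function, then
\[
\bE\,h_t(\xi_T,\xi_T')\leq2\varepsilon\,Te^{-t}\qquad\text{for all }t\geq t_0,\ T\geq T_0 .
\]
\end{proposition}

\subsection{Perturbations Must Overlap}
Let $\nu$ be an ideal and $A\subseteq\partial\nu$. Write $\nu_t:=f_t(\nu)$. The \emph{lineage} of $i\in A$ is the set $L_i(t):=f_t(\nu+i)\setminus\nu_t$. Given a time $\tau$, define the \emph{overlap}
\[
O:=\sum_{i\in A}|L_i(\tau)|-\Big|\bigcup_{i\in A}L_i(\tau)\Big|=\sum_c(S_c-1)_+,\qquad S_c:=\#\{i\in A:c\in L_i(\tau)\}.
\]

\begin{lemma}\label{lem:overlap}
Assume \eqref{D}. For every $\varepsilon\in(0,1)$ there are $\tau\in\bN$ and $\delta>0$, depending only on $\varepsilon$ and $\Delta$, such that
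\[
\bE\,O\geq\delta\,ne^{-\tau}\qquad\text{whenever }n\geq e^\tau,\ \ |\nu|\leq n,\ \ \varepsilon n\leq|A|\leq n .
\]
\end{lemma}

\begin{proof}
We first describe the dynamics of $\ell_i(t):=|L_i(t)|$. A \emph{birth} occurs when an element is erased from $\nu_t$ but not from $\nu_t\cup L_i(t)$. Its rate is
\[
b_i=\sum_{c\in\nu_t}\big(r(\nu_t,c)-r(\nu_t\cup L_i(t),c)\big).
\]
A \emph{death} occurs when an element of $L_i(t)$ is erased. By \eqref{eq:rates}, its rate is $b_i+\ell_i$. The process $e^t\ell_i(t)$ is a martingale started at $1$.

Choose the constants
\[
M:=\lceil48/\varepsilon\rceil,\qquad \theta:=\frac{\varepsilon}{48M\Delta},\qquad \gamma:=\Big(\frac{1-e^{-1/M}}3\Big)^M,
\]
and then $\tau\in\bN$ with $(1-\gamma)^{\tau/2}\leq\theta/(4M)$. Put $\kappa:=e^\tau\bE O/n$. We assume that
\begin{equation}\label{eq:kappa}
\kappa\leq\varepsilon^2e^{-\tau}/1152
\end{equation}
and show that $\kappa\geq\theta\varepsilon/(128M)$. The smaller of these two bounds is then a valid $\delta$.

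\smallskip
\emph{Step 1: Few lineages meet.} Let $\sigma_i$ be the first time that $L_i$ intersects another lineage. This can only happen through a birth shared by at least two lineages. We claim that
\begin{equation}\label{eq:meet}
\bE\sum_ie^{\sigma_i}1(\sigma_i\leq\tau)\leq2\kappa n .
\end{equation}
Grow a forest on the vertex set $A$ as follows. At each shared birth, choose one participant as a center, taking one that has met before if there is any. Join the center to every other participant that is meeting for the first time. No cycle is created. The number of new edges is at least half the number of first-time participants.

Suppose the edge $\{i,j\}$ is created at time $\sigma\leq\tau$ by the birth of $c$. Both $f_\sigma(\nu+i)$ and $f_\sigma(\nu+j)$ then contain the ideal $\nu_\sigma+c$. By (F1) and (F2), the conditional mean of $|L_i(\tau)\cap L_j(\tau)|$ is at least $e^{\sigma-\tau}$. A forest has at most $(S_c-1)_+$ edges among any $S_c$ vertices. Hence $O$ is at least the sum of $|L_i(\tau)\cap L_j(\tau)|$ over all edges. This proves \eqref{eq:meet}.

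\smallskip
\emph{Step 2: Lineages are mostly small.} Consider the martingales $Y_i(t):=e^{t\wedge\sigma_i}\ell_i(t\wedge\sigma_i)$, and let $k\leq\tau$. Then $\bE Y_i(k)^2-1$ is the expected sum of $e^{2t}$ over the jump times $t\leq k\wedge\sigma_i$ of $\ell_i$. We bound the sum of these quantities over $i$.

A birth strictly before $\sigma_i$ belongs to lineage $i$ alone and uses up one erasure from $\nu_t$. These erasures have mean rate at most $ne^{-t}$, so such births contribute at most $n(e^k-1)$. Births at the times $\sigma_i$ contribute at most $2\kappa ne^k$, by \eqref{eq:meet}. The death rate exceeds the birth rate by $\ell_i$, so deaths contribute as much as births plus at most $|A|(e^k-1)$. Altogether,
\[
\bE\sum_iY_i(k)^2\leq(3+4\kappa)\,ne^k\leq4ne^k .
\]
Now treat $\sigma_i>k$ and $\sigma_i\leq k$ separately. Using optional stopping and Cauchy--Schwarz in the second case, we get
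\begin{align*}
e^k\,\bE\sum_i\ell_i(k)1(\ell_i(k)>M)
&\leq\frac{e^{-k}}M\,\bE\sum_iY_i(k)^2+\bE\sum_iY_i(k)1(\sigma_i\leq k)\\
&\leq\frac{4n}M+n\sqrt{8\kappa e^\tau}\ \leq\ \frac{|A|}6 ,
\end{align*}
where the last inequality uses \eqref{eq:kappa}.

Let $G_i$ be the event that $1\leq\ell_i(\tau)\leq M$ and that $\ell_i(k)\leq M$ for at least half of the times $k\in\{0,\dots,\tau-1\}$. Then
\[
\ell_i(\tau)1_{G_i^c}\leq\ell_i(\tau)\Big[1(\ell_i(\tau)>M)+\frac2\tau\sum_{k<\tau}1(\ell_i(k)>M)\Big].
\]
The martingale property gives $e^\tau\bE\sum_i\ell_i(\tau)1_{G_i^c}\leq|A|/2$. Since $e^\tau\bE\sum_i\ell_i(\tau)=|A|$, we obtain
\begin{equation}\label{eq:good}
\sum_i\bP(G_i)\geq\frac{|A|e^{-\tau}}{2M}.
\end{equation}

\smallskip
\emph{Step 3: The path of $\nu_t$ does not decide which lineages survive.} Let $\cB$ be the $\sigma$-field generated by $(\nu_t)_{t\leq\tau}$. The following construction has the same transition rates as the flow, and hence gives the same joint law. First run $\nu_t$, and attach an independent uniform variable $U_c$ to each element $c$ that it loses. At that moment a larger ideal $\zeta$ keeps $c$ if and only if $U_c>r(\zeta,c)/r(\nu_{t-},c)$. Elements outside $\nu_t$ are erased by an independent copy $\omega^*$ of $\omega$.

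Put $g_i:=\bP(G_i\,|\,\cB)$. We claim that
\begin{equation}\label{eq:spread}
\bE\,g_i^2\leq e^{-\tau}(1-\gamma)^{\tau/2}.
\end{equation}
Let $L_i'$ be a second version of the lineage, built on the same path $(\nu_t)$ from independent copies of $(U_c)$ and $\omega^*$. Write $\ell_i'$ for its size. Then
\[
\bE g_i^2\leq\bE[\ell_i'(\tau)1_{G_i}]=e^{-\tau}\,\widetilde\bP(G_i),
\]
where $\widetilde\bP$ is the Doob transform of the Markov chain $(\nu_t,L_i,L_i')$ by the martingale $e^t\ell_i'(t)$.

Under $\widetilde\bP$, each transition rate is multiplied by the ratio of the new value of $\ell_i'$ to the old one. This ratio is at most $2$, and it equals $1$ for a death in $L_i$. So $L_i$ has death rate $b_i+\ell_i$ and birth rate at most $2b_i$. While $\ell_i\geq1$, its next change is therefore a death within time $1/M$ with conditional probability at least $(1-e^{-1/M})/3$. Hence a lineage of size at most $M$ dies out within one time unit with conditional probability at least $\gamma$. On $G_i$ it escapes this fate at least $\tau/2$ times. This proves \eqref{eq:spread}.

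Let $A':=\{i\in A:g_i\leq\theta\}$. By \eqref{eq:good}, \eqref{eq:spread} and the choice of $\tau$,
\begin{equation}\label{eq:many}
\bE\sum_{i\in A'}g_i\geq\bE\sum_{i\in A}\Big(g_i-\frac{g_i^2}\theta\Big)\geq\frac{\varepsilon ne^{-\tau}}{4M}.
\end{equation}

\smallskip
\emph{Step 4: Positive correlation.} We work conditionally on $\cB$. By \eqref{eq:rates}, every $L_i(\tau)$ is increasing in the variables $U_c$ and decreasing in the point set $\omega^*$. Harris' inequality (see \cite[Theorem~20.4]{LP} for Poisson processes) therefore shows that any two increasing events of the lineages are positively correlated.

Fix $c\in\partial\nu_\tau$, and put
\[
g_{i,c}:=\bP(G_i\cap\{c\in L_i(\tau)\}\,|\,\cB),\qquad Q_c:=\sum_{i\in A'}g_{i,c}.
\]
Each term of $Q_c$ is at most $\theta$. So $A'$ contains disjoint blocks on each of which the $g_{i,c}$ sum to a value in $[\theta,2\theta)$, leaving a remainder smaller than $\theta$. These blocks form at least $(Q_c-3\theta)/(4\theta)$ disjoint pairs.

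For one pair, let $B$ and $B'$ count the lineages in the two blocks that contain $c$ at time $\tau$. Both have conditional mean at least $\theta$, and
\[
(B+B'-1)_+=(B-1)_++(B'-1)_++1(B\geq1,\,B'\geq1).
\]
Either one of the first two terms has conditional mean at least $\theta/2$, or both events $\{B\geq1\}$ and $\{B'\geq1\}$ have conditional probability at least $\theta/2$. In the second case we apply Harris' inequality. In both cases the left side has conditional mean at least $\theta^2/4$. The function $(x-1)_+$ is superadditive on $[0,\infty)$, so
\[
\bE[(S_c-1)_+\,|\,\cB]\geq\frac\theta{16}\,(Q_c-3\theta).
\]

Every nonempty lineage contains an element of $\partial\nu_\tau$. Hence $\sum_{c\in\partial\nu_\tau}Q_c\geq\sum_{i\in A'}g_i$. By \eqref{D} and $n\geq e^\tau$, we have $\bE|\partial\nu_\tau|\leq2\Delta ne^{-\tau}$. Summing over $c$ and using \eqref{eq:many} gives
\[
\bE\,O\geq\frac\theta{16}\Big(\frac\varepsilon{4M}-6\theta\Delta\Big)ne^{-\tau}=\frac{\theta\varepsilon}{128M}\,ne^{-\tau}.\qedhere
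\]
\end{proof}

\subsection{Variance Comes From Light Sites}
Let $\varphi$ be ergodic. By Theorem~\ref{thm:1}, Lemma~\ref{lem:grow} applies. Fix $T$, and put $n_t:=Te^{-t}$ and
\[
V(t):=\tfrac12\,\bE\,h_t(\xi_T,\xi_T')=\bE\sum_c\Var\big(1(c\in f_t(\xi_T))\,\big|\,\omega\big).
\]
By \eqref{eq:contract} and the flow property, $V(t)/n_t$ is nonincreasing in $t$.

For $j\in\partial\xi_T$ define the weight $w(j):=\int\pi_{u,i}(j)\ddp$. These weights sum to $T$. From now on, lineages are taken over $\xi_T$:
\[
L_j(t):=f_t(\xi_T+j)\setminus f_t(\xi_T),\qquad N_c(t):=\sum_jw(j)\,1(c\in L_j(t)).
\]
Then $\bE\sum_cN_c(t)=n_t$. Given $W\geq1$, let $J(t)$ be the set of those $j$ for which $L_j(t)$ contains a \emph{light} site, meaning a site $c$ with $N_c(t)\leq W$.

\begin{lemma}\label{lem:light}
For all $\beta>0$ and $M,W\geq1$,
\[
V(t)\leq\Big(\beta+\frac1{\beta W}+\frac1M\Big)n_t+M\,\bE\sum_{j\in J(t)}w(j).
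\]
\end{lemma}

\begin{proof}
We drop $t$ from the notation and apply Lemma~\ref{lem:grow} for fixed $\omega$. The increments of the function $1(c\in f_t(\cdot))$ and of the function $|f_t(\cdot)|$ are, respectively,
\[
a^c_{u,i}:=\bE\Big[\sum_j\pi_{u,i}(j)1(c\in L_j)\,\Big|\,\cG_u,\omega\Big]\in[0,1]\qquad\text{and}\qquad a_{u,i}:=\sum_ca^c_{u,i}.
\]
Since $|f_t(\xi_T)|$ is Poisson with mean $n_t$,
\begin{equation}\label{eq:moments}
\bE\int a_{u,i}\ddp=n_t,\qquad \bE\int a_{u,i}^2\ddp=\bE\Var\big(|f_t(\xi_T)|\,\big|\,\omega\big)\leq n_t .
\end{equation}

Let $\rho_c$ be the first time $u$ at which the martingale $\bP(N_c>W\,|\,\cG_u,\omega)$ exceeds $\beta$. The inequalities of Doob and Markov give $\bP(\rho_c\leq T)\leq\bE N_c/(\beta W)$. The martingale $\bP(c\in f_t(\xi_T)\,|\,\cG_u,\omega)$ takes values in $[0,1]$. Stopping it at $\rho_c$ therefore gives
\begin{equation}\label{eq:stop}
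\bE\Var\big(1(c\in f_t(\xi_T))\,\big|\,\omega\big)\leq\bE\int1(u<\rho_c)\,(a^c_{u,i})^2\ddp+\frac{\bE N_c}{\beta W}.
\end{equation}

Split the event $\{c\in L_j\}$ into three cases: $N_c>W$, or $|L_j|>M$, or neither. For $u<\rho_c$ this yields $a^c_{u,i}\leq\beta+a_{u,i}/M+\bar a^c_{u,i}$, where
\[
\bar a^c_{u,i}:=\bE\Big[\sum_j\pi_{u,i}(j)1(c\in L_j,\ N_c\leq W,\ |L_j|\leq M)\,\Big|\,\cG_u,\omega\Big].
\]
Multiply by $a^c_{u,i}\leq1$ and sum over $c$:
\[
\sum_c1(u<\rho_c)\,(a^c_{u,i})^2\leq\beta a_{u,i}+\frac{a_{u,i}^2}M+\sum_c\bar a^c_{u,i}.
\]
The last term satisfies $\bE\int\sum_c\bar a^c_{u,i}\ddp\leq M\,\bE\sum_{j\in J}w(j)$. Now sum \eqref{eq:stop} over $c$ and use \eqref{eq:moments}.
\end{proof}

\subsection{Proof of Proposition 1}
We may assume $\varepsilon<1$. Take $\beta=\varepsilon/6$, $W=36/\varepsilon^2$ and $M=6/\varepsilon$ in Lemma~\ref{lem:light}. Then
\begin{equation}\label{eq:lightmass}
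V(t)>\varepsilon n_t\quad\Longrightarrow\quad\bE\sum_{j\in J(t)}w(j)\geq\frac{\varepsilon^2}{12}\,n_t .
\end{equation}
Put $\alpha:=\varepsilon^4/1200$. Let $\tau$ and $\delta$ be the constants of Lemma~\ref{lem:overlap} for the parameter $\alpha/16$.

Given $\xi$, let $\Pi$ be a Poisson process on $\partial\xi_T$ with intensity $w/W$, independent of $\omega$. Its points are counted with multiplicity. Define
\[
C(t):=\bigcup_{j\in\Pi}L_j(t),\qquad \Phi(t):=\frac{\bE|C(t)|}{n_t}.
\]
Then $\Phi\geq0$ and $\Phi(0)\leq1$. We claim that
\begin{equation}\label{eq:drop}
V(t)>\varepsilon n_t\ \text{ and }\ n_t\geq\max(e^\tau,8/\alpha)\quad\Longrightarrow\quad\Phi(t+\tau)\leq\Phi(t)-\frac{\alpha\delta}2 .
\end{equation}

Let $H$ be the set of sites that lie in $L_j(t)$ for at least two points of $\Pi$. The set $\nu:=f_t(\xi_T)\cup H$ is an ideal, being a union of intersections of ideals. The sets $D_j:=L_j(t)\setminus H$, for $j\in\Pi$, are disjoint, and each $\nu\cup D_j$ is an ideal. Choose one minimal element from each nonempty $D_j$, and let $A\subseteq\partial\nu$ be the set of chosen elements. Let $O$ be the overlap of $(\nu,A)$ under the flow $\hat f$ from time $t$ to time $t+\tau$.

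Put $\hat L_j:=\hat f(\nu\cup D_j)\setminus\hat f(\nu)$. By (F1),
\[
f_{t+\tau}(\xi_T)\cup C(t+\tau)\subseteq\hat f(\nu)\cup\bigcup_j\hat L_j .
\]
If $D_j$ is nonempty, then $\hat L_j$ contains the lineage of the element chosen from $D_j$. So the right side has at most $|\hat f(\nu)|+\sum_j|\hat L_j|-O$ elements. Also $|\nu|+\sum_j|D_j|=|f_t(\xi_T)|+|C(t)|$. Taking expectations and using (F2), we obtain
\begin{equation}\label{eq:loss}
\bE|C(t+\tau)|\leq e^{-\tau}\,\bE|C(t)|-\bE\,O .
\end{equation}

It remains to bound $\bE O$ from below. Given $\xi$ and $\omega$, a light site is covered by no point of $\Pi$ with probability at least $e^{-1}$. The Mecke formula \cite[Theorem~4.1]{LP} and \eqref{eq:lightmass} give
\[
\bE|A|\geq\frac1{eW}\,\bE\sum_{j\in J(t)}w(j)\geq\alpha n_t .
\]
Next, $|\nu|+|A|\leq R:=|f_t(\xi_T\cup\Pi)|$. The total mass of $w$ is the constant $T$. So $|\Pi|$ is independent of $\xi$, and $R$ is stochastically dominated by a Poisson variable $R'$ with mean $2n_t$. Hence
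\[
\bE[R\,1(R>4n_t)]\leq\bE(R'-2n_t)^2/n_t=2 .
\]
On the event $\{R\leq4n_t\}$ apply Lemma~\ref{lem:overlap} with $n=4n_t$. It shows that the conditional mean of $O$, given $(\nu,A)$, is at least $\delta e^{-\tau}(|A|-\alpha n_t/4)$. Therefore
\[
\bE\,O\geq\delta e^{-\tau}\big(\alpha n_t-2-\alpha n_t/4\big)\geq\tfrac12\,\alpha\delta\,n_{t+\tau}.
\]
Together with \eqref{eq:loss}, this proves \eqref{eq:drop}.

Choose an integer $k>2/(\alpha\delta)$, and set $t_0:=k\tau$ and $T_0:=e^{t_0}\max(e^\tau,8/\alpha)$. Let $T\geq T_0$, and suppose that $V(t_0)>\varepsilon n_{t_0}$. By monotonicity, \eqref{eq:drop} applies at the times $0,\tau,\dots,(k-1)\tau$. This forces $\Phi(t_0)<0$, which is impossible. So $V(t)\leq\varepsilon n_t$ at $t=t_0$, and hence for all $t\geq t_0$.\qed

\section{Proof of Theorems 2(ii), 2(iii) and 3}

\subsection{Back to Discrete Time}
The flow may erase from one ideal while leaving the other unchanged. The intrinsic distance requires both ideals to move at every step. The next lemma shows that this requirement costs nothing.

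\begin{lemma}\label{lem:sync}
If $\lambda,\mu\in\bI_n$ and $n\geq4m$, then $d_m(\lambda,\mu)\leq h_t(\lambda,\mu)$ for $t=\log(n/(4m))$.
\end{lemma}

\begin{proof}
Under the flow, $c$ is erased from both ideals at rate $\min(r(\lambda,c),r(\mu,c))$. The remaining rates erase from only one of them. If $|\lambda|=|\mu|$, the remaining rates have the same total on both sides. Pair them in any way, so that the two ideals always jump together. Call the resulting process $(\lambda_s,\mu_s)$.

For sets $A'\subseteq A$ and $B'\subseteq B$,
\[
|A'\sd B'|+|A\sd B|-|A'\sd B|-|A\sd B'|=-2\,|(A\setminus A')\cap(B\setminus B')|\leq0 .
\]
By (F1), it follows that
\[
h_s(\lambda-c,\mu-c')+h_s(\lambda,\mu)\leq h_s(\lambda-c,\mu)+h_s(\lambda,\mu-c').
\]
So the generator of the paired process, applied to $h_s$, is at most the generator of the flow applied to $h_s$. The latter equals $\partial_sh_s$. Hence $\bE\,h_{t-s}(\lambda_s,\mu_s)$ is nonincreasing in $s$, and $\bE|\lambda_t\sd\mu_t|\leq h_t(\lambda,\mu)$. Distinct ideals of equal size differ in at least two elements, so $\bP(\lambda_t\neq\mu_t)\leq h_t(\lambda,\mu)/2$.

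The jump chain of the paired process is a step-by-step coupling of two erasing chains, which stay together once they agree. It is independent of the size process. The size at time $t$ is binomial with mean $4m$, so by Chebyshev's inequality it is at least $m$ with probability at least $1/2$. Thus $d_m(\lambda,\mu)/2\leq\bP(\lambda_t\neq\mu_t)$.
\end{proof}

Assume \eqref{D}, and let $(X_n)$ and $(X_n')$ be independent chains with the same ergodic law. Take $T=n$ and $t=\log(n/(4m))$. The ideals $X_n$ and $\xi_n$ are nested, so $\bE|X_n\sd\xi_n|\leq\sqrt n$. Combining Lemma~\ref{lem:sync}, inequality \eqref{eq:contract} and Proposition~\ref{prop:main}, we get
\[
\bE\,d_m(X_n,X_n')\leq\bE\,h_t(\xi_n,\xi_n')+2e^{-t}\sqrt n\leq8m\,(\varepsilon+n^{-1/2})
\]
for all large $n$. Consequently,
\begin{equation}\label{eq:cosy}
\lim_{n\to\infty}\bE\,d_m(X_n,X_n')=0\qquad\text{for every }m .
\end{equation}
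The rate of convergence depends only on $m$ and $\Delta$.

\subsection{Proof of Theorem 2(ii) and (iii)}
(ii) The distance $d_m$ dominates the total variation distance between the two laws at level $m$. This gives one implication.

Conversely, suppose that both sequences converge to $\varphi$, which is ergodic by part (i). Erase independently from $\Lambda_k$ and $\Lambda_k'$ down to a fixed level $n\geq m$, and couple optimally from there on. As $k\to\infty$, the pair at level $n$ converges in law to $(X_n,X_n')$. Hence
\[
\limsup_k d_m(\Lambda_k,\Lambda_k')\leq\bE\,d_m(X_n,X_n').
\]
Now let $n\to\infty$ and use \eqref{eq:cosy}.

(iii) Suppose the graph is not standard. Then there are $m$, $\varepsilon>0$ and levels $n_k\to\infty$ such that $\bI_{n_k}$ contains $k$ ideals at mutual $d_m$-distance at least $\varepsilon$. The kernels $K(\cdot,\Lambda)$ lie in a compact metrizable space. So we can choose two distinct ideals $\Lambda_k,\Lambda_k'$ from the $k$-th family such that the distance between their kernels tends to zero. Along a subsequence, both sequences converge to the same limit. This contradicts (ii).\qed

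\subsection{Proof of Theorem 3}
We use Vershik's criterion in the form given by \'Emery and Schachermayer.

\begin{theoremWITHOUT}[\cite{ES}]
Let $(\cF_n)$ be a backward filtration such that $\cF_1$ is countably generated up to null sets. Suppose that $\cF_n=\cF_{n+1}\vee\sigma(\eta_{n+1})$ for all $n$, where $\eta_{n+1}$ is uniform on $[0,1]$ and independent of $\cF_{n+1}$. Then $(\cF_n)$ is of product-type if it is I-cosy. This means that for every finitely valued $\cF_1$-measurable variable $R$ and every $\varepsilon>0$, there are two copies $(\cF_n')$ and $(\cF_n'')$ of the filtration on a common probability space such that
\begin{enumerate}[(a)]
\item both copies are immersed in $(\cF_n'\vee\cF_n'')$,
\item $\cF_n'$ and $\cF_n''$ are independent for some $n$,
\item the corresponding copies of $R$ differ with probability less than $\varepsilon$.
\end{enumerate}
\end{theoremWITHOUT}

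The filtration of an EIP satisfies the hypotheses. The $\sigma$-fields generated by the vectors $(X_m,\eta_m,\dots,\eta_2)$ increase with $m$ and together generate $\cF_1$. By approximation, we may assume that $R$ is a function of one such vector.

Fix $n>m$, and start with two independent copies $(X_k',\eta_{k+1}')_{k\geq n}$ and $(X_k'',\eta_{k+1}'')_{k\geq n}$. For $k=n,\dots,m+1$, choose $(\eta_k',\eta_k'')$ conditionally on everything constructed so far. Give it uniform marginals, and let it realize an optimal coupling in the definition of $d_m(X_k',X_k'')$. For $k\leq m$, use one fresh uniform variable for both copies.

Each of $\eta_k'$ and $\eta_k''$ is independent of $\cF_k'\vee\cF_k''$. So both processes are copies of the EIP, and (a) holds. Property (b) holds by construction. The two copies of $R$ agree on the event $\{X_m'=X_m''\}$, whose complement has probability $\bE\,d_m(X_n',X_n'')$. By \eqref{eq:cosy}, this is less than $\varepsilon$ for large $n$. Thus $(\cF_n)$ is of product-type.

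Finally, the conditional law of $X_n$ given $\cF_{n+1}$ depends only on $X_{n+1}$. So the tail filtration $(\sigma(X_k:k\geq n))_n$ is immersed in $(\cF_n)$, and it is therefore standard.\qed

\end{document}
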